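# A short self-contained proof that there are exactly 18 minimal asymmetric graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple. All subgraphs and paths are induced, and "contains" refers to induced subgraphs. A graph is *asymmetric* if it has no nontrivial automorphism. An *involution* is an automorphism of order 2.

A graph on at least two vertices is *minimal asymmetric* if it is asymmetric and no proper subgraph on at least two vertices is. *Minimal involution-free* graphs are defined in the same way.

**Theorem 1** (Schweitzer and Schweitzer [3]). *Up to isomorphism there are exactly 18 minimal asymmetric graphs, the graphs $X_1,\dots,X_{18}$ below. They are also exactly the minimal involution-free graphs.*

**Previous work.** Nešetřil conjectured finiteness in 1988. The only complete proof I know is spread over three papers.

- Sabidussi [1] and Nešetřil and Sabidussi [2] treat the graphs that contain the five-vertex path $P_5$. These papers total 57 pages.
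- Schweitzer and Schweitzer [3] assume that classification and settle the remaining case. They also use Fouquet's theorem on prime $(P_5,\overline{P_5})$-free graphs [4], the dominating clique theorem of Bacsó–Tuza and Cozzens–Kelleher, and the characterizations of split graphs and cographs.

The theorem is also announced in a seminar abstract [6], as joint work of Sabidussi, Nešetřil and Gagnon.

**What is new.** We prove the whole theorem, including the case treated in [1, 2], in a few pages. The proof uses none of the results above and no computer. A smallest counterexample is shown to contain no bull, then (up to complementation) no triangle, then no $P_6$, and then no $2K_2$. What remains is visibly symmetric.

The main saving is that we do not classify the graphs met along the way. Instead we find a small subgraph with an involution that extends *by the identity* to the whole graph. Some finite case checks remain, and they are written out.

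The reduction to prime graphs is as in [3]. Lemma 3, which we reprove, and the use of the graph $A$ in Section 5 also come from [3]. Section 5 uses homogeneous-set arguments of a kind standard for bull-free graphs; compare [4, 5].

## 2. The eighteen graphs

We use the following small graphs.

- The *bull* is a path $abcd$ with a further vertex $e$ adjacent to $b$ and $c$. Its complement is the bull with path $bdac$.
- The *house* $\overline{P_5}$ is a 4-cycle with a further vertex, the *roof*, adjacent to two consecutive vertices.
- The *gem* is $P_4$ with a further vertex adjacent to all four.
- The *diamond* is $K_4$ minus an edge.

A *leaf* at $v$ is a new vertex adjacent only to $v$. A *tail* at $v$ is a pendant path with two new vertices. The numbering below is that of [3].

| Graph | Description | Complement |
|---|---|---|
| $X_1$ | triangle with a leaf and a tail at different vertices | $X_8$ |
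| $X_2$ | house with a leaf at a degree-2 vertex of its 4-cycle | $X_7$: $P_5$ with a vertex adjacent to all but its second vertex |
| $X_3$ | house with a leaf at a degree-3 vertex | $X_6$: gem with a leaf at a degree-2 vertex |
| $X_4$ | diamond with leaves at a degree-2 and a degree-3 vertex | $X_5$: gem with a leaf at a degree-3 vertex |
| $X_9$ | $P_6$ with a leaf at its third vertex | $X_{14}$ |
| $X_{10}$ | 4-cycle with a leaf and a tail at adjacent vertices | $X_{13}$ |
| $X_{11}$ | $P_6$ with a vertex adjacent to its first, third and fifth vertices | $X_{12}$ |
| $X_{15}$ | edges $ab,cd,xa,xc,x'a,x'c,ya,yd,zx$ | $X_{18}$ |
| $X_{16}$ | $X_{15}$ with the extra edge $zy$ | $X_{17}$ |

We shall prove the following.

**Theorem 2.** *Every graph on at least two vertices that contains no $X_i$ has an involution.*

*Proof of Theorem 1 from Theorem 2.* In each of the nine graphs on the left, colour the vertices by degree and refine twice by the multiset of neighbouring colours. All vertices get different colours, so every $X_i$ is asymmetric. The 18 graphs have different degree sequences.

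No $X_i$ properly contains another. Each of $X_1,\dots,X_8$ has both a triangle and a stable 3-set, while each larger $X_i$ lacks one of these. The graphs $X_{15},X_{16}$ are triangle-free, so up to complementation it remains to see that they contain none of the bipartite graphs $X_9,X_{10},X_{11}$. To destroy their 5-cycles by one deletion we must delete $a$, $c$, $y$ or $d$:

- deleting $a$ disconnects the graph;
- deleting $c$ leaves the involution $(b\,x')$;
- deleting $y$ leaves $(a\,c)(b\,d)$;
- deleting $d$ leaves $(b\,y)$ in $X_{15}$ and $(x'\,y)(c\,z)$ in $X_{16}$.

By Theorem 2, every proper subgraph of an $X_i$ on at least two vertices therefore has an involution. So $X_i$ is minimal in both senses. Conversely, a graph that is minimal in either sense has no involution, so it contains some $X_i$ and hence equals it. ∎

## 3. A smallest counterexample

From now on $G$ is a counterexample to Theorem 2 with fewest vertices. Then $\overline G$ is one too, and $|G|\ge3$.

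We write $u\sim v$ for adjacency. A vertex outside a set $M$ is *complete* to $M$ if it is adjacent to all of $M$, *anticomplete* if it is adjacent to none of $M$, and *mixed* on $M$ otherwise.

The graph $G$ is *prime*: whenever $2\le|M|<|G|$, some vertex is mixed on $M$. Otherwise an involution of $G[M]$, which exists by minimality, would extend to $G$ by the identity. In particular $G$ is connected and not complete. Also, any two vertices are *distinguished* by a third, adjacent to exactly one of them.

The *type* of a vertex $v\notin H$ on a subgraph $H$ is its set of neighbours in $H$, written as a word. We call $v$ a *clone* of $u\in H$ if $u$ and $v$ have the same neighbours in $H-u$. In that case $H-u+v$ is another copy of $H$.

**Lemma 3.** *Let $|H|\ge2$, and let $u\in H$ have a clone $u'$. Keeping $H-u$ fixed, we can re-choose $u,u'$, with the same adjacencies to $H-u$ and to each other, so that some $w\notin H+u'$ satisfies $w\sim u$, $w\not\sim u'$ and is not a clone of $u$.*

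*Proof.* By complementation assume $u\sim u'$. Let $C$ consist of $u$ and its clones, and let $K$ be the component of $G[C]$ containing $u,u'$. Some vertex $w$ is mixed on $K$, and hence on an edge of $K$. It lies neither in $C$ nor in $H-u$. Take the ends of that edge as $u,u'$. ∎

An involution $\sigma$ of a subgraph $F$ *extends* if the type on $F$ of every vertex outside $F$ is $\sigma$-invariant. **No involution extends**, since together with the identity it would be an involution of $G$. We will contradict this repeatedly, using the fact that a restriction on types proved for all copies of $H\subseteq F$ holds for both $H$ and $\sigma(H)$.

## 4. There is no bull

Suppose $B$ is a bull in $G$, labelled as in Section 2. A vertex of type $a,ac,be,abc,abe,acde$ would give $X_1,X_3,X_4,X_5,X_6,X_8$, respectively. Removing these types and their images under $(a\,d)(b\,c)$ leaves twenty:

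1. the symmetric types $\emptyset,\ e,\ ad,\ ade,\ bc,\ bce,\ abcd,\ abcde$;
2. the types $ae,\ de,\ abd,\ acd$;
3. the clones of $a$ (types $b,ab$), of $b$ ($ace,abce$), of $c$ ($bde,bcde$) and of $d$ ($c,cd$).

**Step 1: the third group does not occur.** By reflection and complementation it suffices to consider a clone $a'$ of $a$. Take $w$ from Lemma 3, and let $\tau\ne b$ be its type on $B-a$. The two bulls $B$ and $B-a+a'$ show that both $\tau\cup\{a\}$ and $\tau$ are on the list. This leaves five possibilities. In each, deleting one vertex from $B+a'+w$ gives a forbidden graph:

| $\tau$ | $e$ | $de$ | $cd$ | $bce$ | $bcde$ |
|---|---|---|---|---|---|
| $a\not\sim a'$ | $-d$: $X_3$ | $-d$: $X_3$ | $-e$: $X_2$ | $-e$: $X_4$ | $-e$: $X_5$ |
| $a\sim a'$ | $-e$: $X_1$ | $-c$: $X_2$ | $-c$: $X_1$ | $-e$: $X_6$ | $-c$: $X_5$ |

**Step 2: a sixth vertex.** Since $(a\,d)(b\,c)$ does not extend, some vertex $f$ has a type in the second group. By reflection and complementation, assume the type is $de$. Then $R=B+f$ has the involution $\sigma=(c\,e)(d\,f)$.

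Erasing $d$ from the twelve remaining types gives
$$\emptyset,\ a,\ e,\ ab,\ ac,\ ae,\ bc,\ abc,\ bce,\ abce.$$
Let a vertex outside $R$ have type $T$ on $\{a,b,c,e\}$. The bulls $B$ and $\sigma(B)$ show that both $T$ and $\sigma(T)$ are on this list. This rules out $e$, $bc$ and $abc$. Reading off adjacency to $d$ from $B$, and to $f$ from $\sigma(B)$, we find that the possible types on $R$ are $bce$, $adef$, $acdf$ and
$$\emptyset,\quad adf,\quad abdf,\quad abcdef,\quad acd,\quad aef.\tag{1}$$
With the path $abefd$, type $bce$ gives $X_1$ and type $adef$ gives $X_7$. Type $acdf$ is the $\sigma$-image of $adef$. So only the types (1) occur, on any copy of $R$.

**Step 3: a seventh vertex.** Since $\sigma$ does not extend, we may assume by symmetry that some vertex $g$ has type $aef$. Then $R+g$ has the involution $\varphi=(a\,d)(b\,f)(c\,g)$.

Erasing $c$ from (1) gives six *distinct* sets:
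$$\emptyset,\quad adf,\quad abdf,\quad abdef,\quad ad,\quad aef.$$
Let a vertex outside $R+g$ have type $T$ on $R-c$. The copies $R$ and $\varphi(R)$ show that both $T$ and $\varphi(T)$ are among these sets. This rules out $adf$ and $aef$, so $T=\varphi(T)$. Moreover, $T$ determines adjacency to $c$ through $R$, and the same adjacency to $g$ through $\varphi(R)$. Thus $\varphi$ extends, a contradiction.

Hence neither $G$ nor $\overline G$ contains a bull.

## 5. Up to complementation, there is no triangle

Let $A$ be the 4-cycle with leaves at two adjacent vertices.

**Lemma 4.** *After complementing if necessary, either $G$ contains $P_5$, or $G$ contains $A$ and no house.*

*Proof.* We may assume that $G$ has no $P_5$ and no house. It has a three-vertex path, and Lemma 3 applied to the two ends extends such a path to a $P_4$, say $abcd$.

On this path the types $a,d,bc,abd,acd$ are impossible. Apart from $\emptyset$, $ad$ and $abcd$, all other types are clones. The reversal does not extend, so there is a clone. By reflection and complementation, assume it is a clone $a'$ of $a$.

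Take $w$ from Lemma 3. Its types on both $abcd$ and $a'bcd$ must be possible, so its type on $bcd$ is $c$ or $bcd$. In the first case $a\not\sim a'$, as there is no house, and the six vertices form $A$. In the second case $a\sim a'$, as there is no bull, and they form $\overline A$. ∎

Call a subgraph $H$ *clean* if every vertex with two adjacent neighbours in $H$ lies outside $H$ and is complete to $H$. A clean subgraph is triangle-free. We write $N_H(y)$ and $N_H[y]$ for open and closed neighbourhoods in $H$.

**Lemma 5.** *Every $P_5$ in $G$ is clean. If $G$ has no house, every copy of $A$ is clean.*

*Proof.* Let $H$ be such a subgraph. For every vertex $v\notin H$, the graph $H+v$ has no house. Indeed, if $H=P_5$ is numbered $1,\dots,5$, a house requires type $124$, $1345$, $134$ or $1245$, up to reversal. The first two give $X_2$ and $X_7$, and the last two give a bull.

*(i) If the type $S$ of $v$ contains an edge, then $S=V(H)$ or $S=N_H[y]$ for some $y$.*

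Suppose $S\ne V(H)$. As $H$ is connected, it has a path $sxy$ with $x,y\in S$ and $s\notin S$. In the triangle $vxy$, the vertex $s$ is adjacent only to $x$. A vertex of $H$ adjacent only to $v$, or only to $y$, in this triangle would give a bull or a house. Hence $N_H(y)=S\setminus N_H(x)$.

This holds for every $y\in S\cap N_H(x)$. Distinct vertices of $H$ have distinct neighbourhoods, so $y$ is unique and $S=N_H[y]$.

*(ii) No vertex $v$ has type $N_H[y]$.*

Otherwise, by Lemma 3, we may take $w\sim y$ with $w\not\sim v$ that is not a clone of $y$. Let $S$ be its type on $H$. Every vertex of $H$ starts a three-vertex path in $H$. Let $yxs$ be any such path.

Suppose $w\sim x$. By (i), $S$ is $V(H)$ or $N_H[x]$. By (i) for $H-y+v$, we have $S\setminus\{y\}=N_H[s]$. Since $|N_H[s]|\le|H|-2$, it follows that $N_H[x]=N_H[s]\cup\{y\}$. So $x$ has degree 2 and $s$ has degree 1 in $H$. This forces $H=P_5$ with $y$ in the middle, and then $v,w$ and $H-x-s$ form a bull.

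So $w\not\sim x$. Then $w\sim s$, as there is no bull, and $yxsw$ is the 4-cycle of a house with roof $v$. Hence $H=P_5$, and $S$ is stable by (i).

If $y$ is not the middle vertex, choose the path so that it continues as $yxst$. Then $t$ is a leaf at $s$. If $y$ is the middle vertex, the argument applies in both directions, so the other end of $H$ is a leaf at $w$. Either way, the house and the leaf form $X_2$. ∎

Lemma 5 also holds for $\overline G$, where it gives:

> **(H)** A vertex outside a house that has a neighbour in the house has a neighbour in each nonadjacent pair of the house.

**Lemma 6.** *With $G$ chosen as in Lemma 4, $G$ is triangle-free.*

*Proof.* Let $H$ be a maximal connected clean subgraph containing the $P_5$ or $A$ of Lemma 4. Let $U$ be the set of vertices complete to $H$.

*(a) Every vertex $w$ mixed on $H$ is adjacent to every $v\in U$.*

Suppose $w\not\sim v$, and let $x\in H$ be a neighbour of $w$. Some vertex $z\in H$ is anticomplete to some edge $xy$ of $H$, since otherwise $H$ would be complete bipartite. Now $w\not\sim y$ by cleanness, and so $w\sim z$, as there is no bull. Thus $vxwz$ is the 4-cycle of a house with roof $y$. Since $G$ has a house, $H$ was chosen to contain $P_5$.

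Every other vertex $k$ of $H$ is adjacent to $v$. By (H), it has a neighbour in each of $\{x,z\}$, $\{y,z\}$ and $\{y,w\}$. It is not adjacent to both $x$ and $y$, so $k\sim z$. Then $k\not\sim w$ by cleanness, so $k\sim y$. Hence $H-z$ is a star, and $H$ cannot contain $P_5$, a contradiction.

*(b) For every $x\in H$, the set $N(x)\setminus U$ is stable.*

Suppose it has a component $Y$ with $|Y|\ge2$. By cleanness, the neighbours of $x$ in $H$ are isolated in $N(x)\setminus U$. So $Y$ is disjoint from $H$, and $U$ is complete to $Y$ by (a).

By primeness there are $u\notin Y$ and an edge $vw$ of $Y$ with $u\sim w$ and $u\not\sim v$. Then $u\notin U$, and hence $u\not\sim x$. Take $y\in N_H(x)$. As there is no bull, $u\sim y$. So $xyuw$ is the 4-cycle of a house with roof $v$, and this cycle avoids $U$.

As $H$ is connected and $|H|\ge5$, it has an edge $hk$ with $h$ on the cycle and $k$ off it. By (H), $k$ is adjacent to one of the two neighbours of $h$ on the cycle. That vertex has the adjacent neighbours $h,k$ in $H$ but is not in $U$, a contradiction.

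If $H\ne G$, some vertex $w$ is mixed on $H$. By (b) and cleanness, any vertex with two adjacent neighbours in $H+w$ lies in $U$. By (a), it is complete to $H+w$. So $H+w$ is connected and clean, contrary to maximality. Hence $H=G$. ∎

From now on $G$ is triangle-free, and we use this without comment.

## 6. There is no $P_6$

The absence of $X_9$ and $X_{10}$ says:

> **(T)** If an edge is anticomplete to a $P_4$, no vertex is adjacent both to an end of the edge and to an inner vertex of the $P_4$.

Suppose $G$ contains a path $P=v_1\dots v_6$. We write types by their indices. Types are stable sets, so, pairing each with its reversal, the possibilities are
$$\emptyset,\ \ 16,\ \ 25,\ \ 1|6,\ \ 2|5,\ \ 3|4,\ \ 13|46,\ \ 14|36,\ \ 15|26,\ \ 24|35,\ \ 135|246,\ \ 136|146.$$
We exclude types in turn. Each exclusion holds for *every* $P_6$ in $G$, and so also excludes the reversed type. Types $3$ and $135$ give $X_9$ and $X_{11}$. We also note:

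> **(∗)** If $x$ has type $2$ and $w$ distinguishes $x$ from $v_1$, then $w$ is adjacent to $v_4$ or $v_5$.

Otherwise $\{w,x,v_1,v_2\}$ induces a $P_4$ anticomplete to $v_4v_5$, and $v_3$ violates (T).

In each paragraph below, $x$ is a vertex of the type being excluded.

**Type 24.** Some $w$ distinguishes $v_3$ from its clone $x$. Exchanging them if necessary, assume $w\sim v_3$. If $w$ has type $13$, $136$ or $35$, then $P+x+w-v_6$ is $X_{11}$. Otherwise $w$ has type $36$, and $P+x+w-v_5$ is $X_{10}$.

**Type 15.** The graph $P+x$ has the involution $\sigma=(v_1\,v_3)(v_4\,x)$. Let $y\notin P+x$. It is impossible that $y\sim v_6$ and $y\not\sim v_2,v_3,x$, since then $v_4$ violates (T) for the path $xv_5v_6y$ and the edge $v_2v_3$. Consequently:

- $y\sim v_1$ implies $y\sim v_3$. Otherwise $y$ has type $36$ on $\sigma(P)$, which is the impossible situation.
- $y\sim v_4$ implies $y\sim x$. Indeed $y\not\sim v_3$, so $y\not\sim v_1$ and $y$ has type $46$ on $P$. If $y\not\sim x$, we again have the impossible situation.

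The converse implications follow by applying $\sigma$. So $\sigma$ extends, a contradiction.

**Type 136.** The graph $P+x$ has the involution $\sigma=(v_1\,v_2)(v_3\,x)(v_4\,v_6)$. Consider vertices outside $P+x$. A neighbour of $v_2$ has type $2$, because type $25$ would give $15$ or $135$ on $\sigma(P)$. Symmetrically, a neighbour of $v_1$ has type $2$ on $\sigma(P)$, so it is adjacent to neither $v_4$ nor $v_5$.

Suppose $y$ has type $2$. By (∗), $x$ does not distinguish $y$ from $v_1$, so $y$ is a clone of $v_1$ on $P+x$. Some $w$ distinguishes them, and after exchanging them if necessary, $w\sim v_1$. Then $w\not\sim v_4,v_5$, contrary to (∗).

So $v_2$, and symmetrically $v_1$, has no outside neighbour. An outside neighbour of $v_3$ would have type $36$ on $P$ and so type $4$ on $\sigma(P)$. Hence $v_3$, and symmetrically $x$, has none either. An outside neighbour of $v_4$ now has type $46$, and the same holds for $v_6$ by symmetry. So $\sigma$ extends, a contradiction.

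**Type 2.** We may assume that some $w$ is adjacent to $v_1$ and not to its clone $x$. By (∗), $w$ has type $14$. It then has type $4$ on $P-v_1+x$, which is excluded.

**Type 13.** We may assume that some $w$ is adjacent to $v_2$ and not to its clone $x$. Then $w$ has type $25$. It has type $5$ on $P-v_2+x$, which is excluded.

The types left are $\emptyset$, $16$, $25$, $1|6$ and $14|36$.

**Type 1.** In this case a longest path $u_1\dots u_n$ has $n\ge7$. By (T), type $25$ cannot occur on a $P_6$ that lies in a $P_7$. So no vertex off the path is adjacent to the second or fifth of six consecutive vertices. This covers all inner vertices, except $u_4$ when $n=7$.

In that exceptional case, an outside neighbour of $u_4$ has types $14$ and $36$ on the two subpaths $P_6$, so it is adjacent to exactly $u_1,u_4,u_7$. Every other outside vertex is adjacent to both ends or to neither, by maximality. So the reversal extends, a contradiction.

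**Type 14.** The graph $P+x$ has the involution $\sigma=(v_1\,v_2)(v_3\,x)$. An outside neighbour of $v_2$ would have type $25$ on $P$, and so type $15$ or $135$ on $\sigma(P)$. Hence $v_2$, and symmetrically $v_1$, has none. An outside neighbour of $v_3$ has type $36$. It is adjacent to $x$, since otherwise it has type $6$ on $\sigma(P)$. The converse follows by symmetry. So $\sigma$ extends, a contradiction.

Only $\emptyset$, $16$ and $25$ remain, so the reversal of $P$ extends. This contradiction shows that $G$ has no $P_6$.

**Corollary 7.** *No edge of $G$ is anticomplete to a three-vertex path.*

*Proof.* Suppose $uv$ is anticomplete to a path $pqr$. Some $w$ distinguishes $p$ and $r$, say $w\sim r$. As there is no $P_6$, the path $pqrw$ is anticomplete to $uv$.

Among the edges anticomplete to this $P_4$, choose one nearest to it. Some vertex has neighbours in both the edge and the $P_4$, since otherwise the first edge of a shortest connecting path would be nearer. By (T), its neighbours on the $P_4$ are ends. This vertex, the edge and three vertices of the $P_4$ form a $P_6$. ∎

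## 7. There is no $2K_2$

Suppose $ab$ and $cd$ are anticomplete edges. By Corollary 7, any other vertex with a neighbour in one edge has a neighbour in the other. So the other vertices split by type into four *classes* $N_{ac},N_{bd},N_{ad},N_{bc}$ and a set $Z$ of type $\emptyset$.

Call $N_{ac},N_{bd}$ *opposite*, and likewise $N_{ad},N_{bc}$. Each class is stable, and edges between classes join opposite classes. The permutation $\rho=(a\,d)(b\,c)$ exchanges the types $ac,bd$ and fixes the other two. The permutation $\rho'=(a\,c)(b\,d)$ exchanges $ad,bc$ and fixes the other two. Neither extends, so each opposite pair has a nonempty class.

No vertex $z\in Z$ is mixed on a class. Otherwise, up to symmetry, $z$ distinguishes $x,x'\in N_{ac}$ and there is $y\in N_{ad}$. This gives $X_{15}$ or $X_{16}$.

**Step 1: each class has at most one vertex.** Suppose $x,x'\in N_{ac}$. A vertex $w$ distinguishing them lies in $N_{bd}$, say with $w\sim x'$ and $w\not\sim x$. If some $z\in Z$ had a neighbour in a class, one of the following would contradict Corollary 7:

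- if $z\sim x,x'$, the edge $zx$ and the path $bwd$;
- otherwise, if $z\sim w$, the edge $zw$ and the path $axc$;
- otherwise $z\sim y$ for some $y$ in $N_{ad}$ or $N_{bc}$, and we take the edge $zy$ and the path $xcx'$ or $xax'$, respectively.

So $Z=\emptyset$, by connectedness.

The non-edges between opposite classes form a matching. For example, if $u\in N_{ac}$ missed $t,t'\in N_{bd}$, then $uc$ would be anticomplete to $tbt'$. Two such non-edges $ut,u't'$ would give the involution $(u\,u')(t\,t')$, so each opposite pair has at most one. Each class has at most one unmatched vertex, since two could not be distinguished.

Hence, if two opposite classes had equal size, exchanging them together with $\rho$ or $\rho'$ would give an involution of $G$. So each opposite pair has sizes $1,0$ or $2,1$, and the sizes determine its edges. In particular $N_{ac}=\{x,x'\}$ and $N_{bd}=\{w\}$.

By symmetry assume $|N_{ad}|>|N_{bc}|$. If $|N_{ad}|=2$, exchanging the two opposite pairs together with $(c\,d)$ gives an involution. If $|N_{ad}|=1$, then $(c\,w)(b\,x)$ is an involution. This proves Step 1, for every pair of anticomplete edges.

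**Step 2: two opposite classes are not both nonempty.** Suppose $N_{ac}=\{x\}$ and $N_{bd}=\{w\}$. Since $\rho\,(x\,w)$ is not an automorphism, some $z\in Z$ distinguishes $x$ and $w$, say $z\sim x$. Then $x\sim w$, as otherwise $zx$ is anticomplete to $bwd$. By symmetry assume $N_{ad}=\{y\}$.

A vertex $t\in Z$ is adjacent to $y$ if and only if it is adjacent to $x$ or $w$:

- If $t\sim x$ and $t\not\sim y$, then $c$ and $w$ lie in the same class for the anticomplete edges $tx,yd$, contrary to Step 1. The case $t\sim w$ is symmetric.
- If $t\sim y$ and $t\not\sim x,w$, then $ty$ is anticomplete to $cxw$.

The same would hold for $y'\in N_{bc}$, making $\rho'\,(y\,y')$ an involution. So $N_{bc}=\emptyset$.

An edge in $Z$ would be anticomplete to $ab$. By Corollary 7, one end would be adjacent to $x$ and the other to $w$, giving a triangle with $y$. So $Z$ is stable, and each of its vertices has neighbourhood $\{x,y\}$ or $\{w,y\}$. Each neighbourhood occurs at most once.

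If $Z=\{z,z'\}$, then $\rho\,(x\,w)(z\,z')$ is an involution. If $Z=\{z\}$, then $(a\,w)(c\,z)(d\,y)$ is one. This proves Step 2.

**Step 3.** Every pair of anticomplete edges now has exactly two outside neighbours. For $ab,cd$, we may assume these are $x\in N_{ac}$ and $y\in N_{ad}$.

Since $(c\,d)(x\,y)$ is not an automorphism, we may assume that some $z\in Z$ has $z\sim x$ and $z\not\sim y$. The edges $zx,yd$ are anticomplete, so their only outside neighbours are $a$ and $c$. By connectedness, $V(G)=\{a,b,c,d,x,y,z\}$. Then $(a\,x)(b\,z)(c\,y)$ is an involution, a contradiction.

Hence $G$ has no $2K_2$.

## 8. End of the proof

Suppose $G$ is not bipartite. A shortest odd cycle $C$ has length 5, since there is no triangle and no $2K_2$. For the same reasons, an outside vertex with a neighbour on a 5-cycle has exactly two, and is a clone.

Since $C$ has an involution, $G\ne C$, so some $u\in C$ has a clone $u'$. Some $w$ distinguishes them, say $w\sim u$. Then $w$ has two neighbours on $C$ and exactly one on $C-u+u'$, a contradiction.

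So $G$ is bipartite. The neighbourhoods of the vertices $a_1,\dots,a_m$ of one side are distinct and nonempty. They are nested, since there is no $2K_2$. Order them so that
$$N(a_1)\subsetneq\dots\subsetneq N(a_m).$$
Vertices that first appear in the same $N(a_j)$ cannot be distinguished, so there is exactly one such vertex $b_j$ for each $j$. By connectedness these vertices form the other side, and $a_i\sim b_j$ if and only if $j\le i$. Thus $a_i\leftrightarrow b_{m+1-i}$ is an involution of $G$. This final contradiction proves Theorem 2, and with it Theorem 1. ∎

**Remark.** If one assumes the results of [1, 2], as [3] does, then $G$ has no $P_5$ and no house, and most of this proof disappears. Section 4 ends after Step 1, since each type in the second group gives a $P_5$ or a house. Each argument in Section 5 ends as soon as a house appears. Sections 6 and 7 are unnecessary, since a connected triangle-free graph containing $2K_2$ contains $P_5$.
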